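\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,xspace}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{remark}\newtheorem{remark}{Remark}}

\newcommand{\din}{\delta^{\mathrm{in}}}
\newcommand{\dout}{\delta^{\mathrm{out}}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\PCC}{\mathsf{PCC}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bc}{\overline{c}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\ty}{\widetilde{y}}
\newcommand{\Alg}{\textsc{ShiftPCA}\xspace}
\newcommand{\Iter}{\textsc{IterPCA}\xspace}

\title{Rooted Prize-Collecting Walks via Shortest-Path Potentials:\\
A Short Proof without Splitting Off}
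\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the rooted {\em prize-collecting walks} (PCW) problem, one chooses walks starting at
the root of a digraph, and pays for the arcs they traverse and the nodes they miss.
Dezfuli, Friggstad, Post, and Swamy showed that a combinatorial algorithm can find a rooted
tree whose prize-collecting cost is no larger than the PCW optimum, and indeed no larger
than the optimum of a preflow-based LP-relaxation. Their proof shortcuts nodes and contracts
cycles, and the LP bound takes a second induction that rests on the splitting-off theorem of
Frank and Jackson.

We give a short, self-contained proof of the whole result, using a different algorithm that
never changes the graph. It combines the cost-reduction step for minimum-cost arborescences
with a reweighting by shortest-path distances. One linear identity, evaluated at an LP
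solution and at the tree, yields all the guarantees. The algorithm runs in
$O(nm+n^2\log n)$ time, and also yields a feasible solution to the dual LP.
\end{abstract}

\section{Introduction}\label{intro}
Many vehicle-routing algorithms need to trade off the length of a route against the reward
it collects. This is the case for {\em orienteering}, where the length is capped, and for
{\em minimum-latency problems}, where one repeatedly needs cheap routes through many clients.
Moving the side constraint into the objective leads to a prize-collecting problem. For
these applications it is very useful to have a {\em tree} that does as well as the best
collection of {\em walks}. Post and Swamy~\cite{PS15} obtained such a tree by solving an LP
and applying the arborescence-packing theorem of Bang-Jensen, Frank, and
Jackson~\cite{BFJ95}; Friggstad and Swamy~\cite{FS17} took a similar route for
orienteering. Dezfuli, Friggstad, Post, and Swamy~\cite{DFPS21} then showed that the tree
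can be found combinatorially.

\paragraph{Our contributions and related work.}
We give a simpler proof of the main theorem of~\cite{DFPS21}. An instance of the
{\em prize-collecting walks} (PCW) problem consists of a digraph $G=(V,A)$ with $n$ nodes
and $m$ arcs, a root $r$, arc costs $c\geq 0$, and penalties $\pi\geq 0$ on the nodes of
$V'=V\setminus\{r\}$. A collection of walks from $r$ pays $c_a$ for each traversal of an arc
$a$, and $\pi_v$ for each node $v$ it misses. Let $O^*$ be the least possible payment, and
$\OPT\leq O^*$ be the value of the relaxation \eqref{primal} in Section~\ref{lp}. An
{\em arborescence} is a subgraph in which every node is reachable from a root, the root has
no incoming arc, and all other nodes have exactly one. It need not span $V$, and its root is
$r$ unless we say otherwise. Its {\em prize-collecting cost} is
$\PCC(T)=c(T)+\pi(V'\setminus V(T))$.

The theorem (Theorems 3.1 and 3.7 of~\cite{DFPS21} together) is that a combinatorial
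polynomial-time algorithm finds an arborescence $T$ and a certificate
$y=(y_S)_{S\subseteq V'}$ with
\begin{equation}\label{main}
\PCC(T)\ \leq\ \sum_{S\subseteq V'}y_S\ \leq\ \OPT\ \leq\ O^*.
\end{equation}
We prove this in full, for arbitrary digraphs and nonnegative costs and penalties. Our
algorithm, \Alg, is not the algorithm \Iter of~\cite{DFPS21}, but it has the same input, the
same form of output, and the same guarantees.

The difficulty lies with nodes whose penalty is zero, or has been used up. \Iter deletes
such a node and adds shortcuts past it. One must then show that this does not raise the LP
optimum, which is where~\cite{DFPS21} invokes the splitting-off theorem of
Frank~\cite{Frank89} and Jackson~\cite{Jackson88}. Our observation is that it is enough to
keep the node and {\em move cost from its incoming arcs to its outgoing arcs}. Walks enter a
non-root node at least as often as they leave it, so they do not become more expensive. A
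tree leaves a non-leaf node at least as often as it enters it, so it does not become cheaper,
provided that we prune zero-penalty leaves. Both inequalities point the way we need. As the
graph stays fixed, so does the feasible region of the LP, and no solution ever has to be
carried from one graph to another.

\begin{itemize}[topsep=0.5ex,itemsep=0.3ex,leftmargin=*]
\item The individual ingredients are classical. Lowering the costs of the arcs entering a
zero-cost strong component is the dual step for minimum-cost
arborescences~\cite{Edmonds67,Fulkerson74}. Charging this to a penalty, within a recursion
on the residual instance, follows~\cite{DFPS21}; penalty-limited dual growth followed by
pruning goes back to Goemans and Williamson~\cite{GW95}. Reweighting by distances is
familiar from minimum-cost flows and shortest paths~\cite{EK72,Johnson77}, and the induction
is in the local-ratio style~\cite{BE85}. What we add is the use of reweighting in place of
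shortcutting and splitting off.

\item Chaudhuri et al.~\cite{CGRT03} earlier compared a tree with a single path in an
undirected graph. More recent work on prize-collecting TSP~\cite{BN23,BKN24} decomposes
undirected LP solutions into trees, again by splitting off. We do not know of an earlier
proof of the bound $\PCC(T)\leq\OPT$ that avoids both splitting off and packing theorems.
\end{itemize}

\section{The LP-relaxation}\label{lp}
We use the relaxation from~\cite{PS15,DFPS21}. Here $\din(S)$ and $\dout(S)$ are the sets of
arcs entering and leaving $S$.
\begin{alignat}{2}
\min\quad c^\top x+\pi^\top p & && \tag{P}\label{primal}\\
\text{s.t.}\quad x(\din(S))+p_v &\geq 1 &\qquad& \forall S\subseteq V',\ v\in S
  \label{cover}\\
x(\din(v))-x(\dout(v)) &\geq 0 && \forall v\in V' \label{preflow}\\
x,p &\geq 0. && \notag
\end{alignat}
Any collection of walks from $r$ gives a feasible solution of the same cost: let $x_a$ count
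the traversals of $a$, and let $p_v$ indicate that $v$ is missed. Hence $\OPT\leq O^*$. An
arborescence $T$ defines vectors $(x^T,p^T)$ in the same way. They may violate
\eqref{preflow}, but $\PCC(T)=c^\top x^T+\pi^\top p^T$. We write $\OPT(c,\pi)$ and
$\PCC(T;c,\pi)$ when the costs and penalties vary.

We may assume that $r$ has an arc to every other node. To ensure this, add such arcs
(possibly parallel to existing ones) with cost $\pi(V')+1$. This does not increase $\OPT$.
Since $\OPT\leq\pi(V')$, a tree satisfying \eqref{main} uses none of the new arcs.

\section{A combinatorial algorithm}\label{comb}
Call a node {\em live} if it is the root or has positive penalty, and {\em dead} otherwise.
Within a call of the algorithm, these words refer to the penalties $\pi$ given to that call.
An arc $a$ is {\em $c$-tight} if $c_a=0$, and the {\em $c$-components} are the strongly
connected components of the digraph on $V$ formed by the $c$-tight arcs.

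The algorithm first shifts costs so that every dead node can be reached for free from a live
node. Next, each component that has a live node, other than the root's component, spends
some penalty on making its incoming arcs cheaper. We recurse, and then repair the resulting
tree so that it enters each of these components at most once and has no dead leaves.

\begin{algorithm}[ht]
\caption{\Alg$(c,\pi)$}
\DontPrintSemicolon
If the $c$-tight arcs contain an arborescence $T$ spanning $V$, return $(T,0)$.\;
\label{stop}

{\em Shift.} For $v\in V$, let $d_v$ be the least $c$-cost of a path from a live node to $v$
(so $d_v=0$ if $v$ is live). Set $\bc_a=c_a+d_u-d_v$ for every arc $a=(u,v)$.\;
\label{shift}

{\em Subtract.} Let $\K$ consist of the $\bc$-components that contain a live node but do not
contain $r$. For each $K\in\K$, pick a live node $t_K\in K$, and let
$\theta_K=\min\{\pi_{t_K},\,\min_{a\in\din(K)}\bc_a\}$. Obtain $(\tc,\tpi)$ from $(\bc,\pi)$
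by subtracting $\theta_K$ from the penalty of $t_K$ and from the cost of every arc in
$\din(K)$, for all $K\in\K$.\;
\label{subtract}

{\em Recurse.} Let $(\tT,\ty)=\Alg(\tc,\tpi)$. Obtain $y$ from $\ty$ by adding $\theta_K$ to
coordinate $K$, for all $K\in\K$.\;
\label{recurse}

{\em Reroute.} List the nodes of $\tT$ in breadth-first order. For each $K\in\K$ that meets
$\tT$, let $v_K$ be its first node in the list, and replace the arcs of $\tT$ with head in
$K\setminus\{v_K\}$ by an arborescence of $\bc$-tight arcs with root $v_K$ and node set $K$.
Call the result $T$.\;
\label{reroute}

{\em Prune.} While $T$ has a dead leaf, delete it along with its incoming arc. Return
$(T,y)$.\;
\label{prune}
\end{algorithm}

Note that $\bc\geq 0$ by the triangle inequality, and that shortest paths from the set of
live nodes are $\bc$-tight. The sets $K\in\K$ are disjoint, and hence so are the sets
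$\din(K)$. Thus $0\leq\tc\leq\bc$ and $0\leq\tpi\leq\pi$.

\paragraph{Analysis.}

\begin{theorem}\label{mainthm}
Algorithm \Alg takes $O(nm+n^2\log n)$ time, and its output consists of an arborescence $T$
and a vector $y\geq 0$ satisfying
$\PCC(T;c,\pi)\leq\sum_{S\subseteq V'}y_S\leq\OPT(c,\pi)\leq O^*$.
\end{theorem}

Lemma~\ref{depth} bounds the depth of the recursion, and Lemma~\ref{repair} records what the
last two steps achieve. The theorem then follows from a single identity.

\begin{lemma}\label{depth}
There are at most $2n$ calls to \Alg.
\end{lemma}

\begin{proof}
Let $\Phi(c,\pi)\in\{2,\ldots,2n\}$ be the number of live nodes plus the number of
$c$-components. Step~\ref{shift} preserves the cost of every cycle, so the $c$-components
and the $\bc$-components coincide. In step~\ref{subtract}, nodes can only die and components
can only merge. It therefore suffices to show that if neither happens, then the next call
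stops in step~\ref{stop}.

In this case, every component $K\not\ni r$ is entered by a $\tc$-tight arc. For $K\in\K$,
this is because $t_K$ survives, so $\theta_K=\min_{a\in\din(K)}\bc_a$. Any other such $K$ has
no live node, and so is entered by a shortest path from the live nodes. Thus, in the acyclic
digraph of $\tc$-components and $\tc$-tight arcs between them, only the component of $r$ is a
source. So $r$ reaches every node along $\tc$-tight arcs.
\end{proof}

\begin{lemma}\label{repair}
If $\tT$ is an arborescence, then the graph $T$ returned in step~\ref{prune} is an
arborescence, and:
\begin{enumerate}[(a),topsep=0.5ex,noitemsep]
\item $\PCC(T;\tc,\tpi)\leq\PCC(\tT;\tc,\tpi)$;
\item $x^T(\din(K))+p^T_{t_K}\leq 1$ for every $K\in\K$;
\item $x^T(\din(v))-x^T(\dout(v))\leq 0$ for every dead node $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
After rerouting, $r$ has no incoming arc and every other node of $T$ has exactly one. Each
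listed node $v\neq r$ is reachable from an earlier one: from its parent if it kept its
incoming arc, and otherwise from $v_K$, where $v\in K$. Each new node is reachable from some
$v_K$. So $T$ is an arborescence, and it remains one under pruning.

Rerouting loses no node and adds only arcs of $\tc$-cost $0$, and pruning removes only nodes
with $\tpi_v=\pi_v=0$. This gives (a). After rerouting, either $T$ avoids $K$, or it contains
$K$ and enters it exactly once, at $v_K$. Pruning does not remove the live node $t_K$, so (b)
follows. Finally, a dead node that remains in $T$ has one incoming arc and at least one
outgoing arc, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
We induct on the depth of the recursion. If we stop in step~\ref{stop}, then
$\PCC(T;c,\pi)=0=\sum_Sy_S\leq\OPT(c,\pi)$. Otherwise, by the definition of $\tc$ and $\tpi$
(and since $d_r=0$), all vectors $x,p$ satisfy
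\begin{equation}\label{identity}
c^\top x+\pi^\top p=\tc^\top x+\tpi^\top p
+\sum_{K\in\K}\theta_K\bigl[x(\din(K))+p_{t_K}\bigr]
+\sum_{v\text{ dead}}d_v\bigl[x(\din(v))-x(\dout(v))\bigr].
\end{equation}
Let $\Theta=\sum_{K\in\K}\theta_K$, so that $\sum_Sy_S=\sum_S\ty_S+\Theta$. If $(x,p)$ is
feasible for \eqref{primal}, then the brackets in the first sum are at least $1$ by
\eqref{cover}, and those in the second are at least $0$ by \eqref{preflow}. With the
induction hypothesis, this gives
\[
\OPT(c,\pi)\ \geq\ \OPT(\tc,\tpi)+\Theta\ \geq\ \sum_S\ty_S+\Theta\ =\ \sum_Sy_S.
\]
If $(x,p)=(x^T,p^T)$, then the same brackets are at most $1$ and at most $0$, by parts (b)
and (c) of Lemma~\ref{repair}. Part (a) and the induction hypothesis now give
\[
\PCC(T;c,\pi)\ \leq\ \PCC(\tT;\tc,\tpi)+\Theta\ \leq\ \sum_S\ty_S+\Theta\ =\ \sum_Sy_S.
\]

Each of the at most $2n$ calls runs Dijkstra's algorithm once, in $O(m+n\log n)$
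time~\cite{FT87}, and does $O(m+n)$ further work; we store $y$ as the list of pairs
$(K,\theta_K)$. Numbers are only added, subtracted, and compared. Since $d_u$ is at most the
cost of an arc from $r$ to $u$, a call at most doubles the largest arc cost, so all numbers
have polynomial size.
\end{proof}

\begin{remark}
The run of \Alg also yields a feasible solution to the dual of \eqref{primal}. Summing over
all calls, let $y_{S,t}$ be the total of the values $\theta_K$ with $(K,t_K)=(S,t)$, and let
$\mu_v$ be the total of the values $d_v$. Then $y_S=\sum_{t\in S}y_{S,t}$ and $\mu_r=0$. The
nonnegativity of the costs and penalties in the last call says that
\[
\sum_{S:\,a\in\din(S)}y_S+\mu_v-\mu_u\leq c_a\quad\forall a=(u,v)\in A,
\qquad\quad
\sum_{S\ni t}y_{S,t}\leq\pi_t\quad\forall t\in V',
\]
and these are exactly the dual constraints. Since components only merge, the sets $S$ with
$y_S>0$ form a laminar family.
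\end{remark}

\section{Applications}\label{apps}

\paragraph{Orienteering and minimum latency.}
The approximation guarantees and instance-wise upper bounds in Section~4 of~\cite{DFPS21}
are derived from the inequalities \eqref{main}, so \Alg can take the place of \Iter there. On
the complete graphs that arise in those applications, it runs in $O(n^3)$ time. We have not
compared the two algorithms experimentally.

\paragraph{Fractional arborescence packing.}
Post and Swamy~\cite{PS15} deduced the bound $\PCC(T)\leq\OPT$ from the packing theorem
of~\cite{BFJ95}. Since we have not used that theorem, we can reverse the implication and
obtain its fractional form (though not the integral one) without splitting off.

\begin{corollary}
For every feasible solution $(x,p)$ to \eqref{primal}, there is a random arborescence $T$
with $\Pr[a\in T]\leq x_a$ for all $a\in A$, and $\Pr[v\notin V(T)]\leq p_v$ for all
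$v\in V'$.
\end{corollary}

\begin{proof}
Let $Q$ be the polyhedron of vectors that dominate a convex combination of the vectors
$(x^T,p^T)$. We must show that $(x,p)\in Q$. If not, some $(c,\pi)$ strictly separates
$(x,p)$ from $Q$, and $c,\pi\geq 0$ because $Q$ is closed upwards. Then
$\OPT(c,\pi)\leq c^\top x+\pi^\top p<\PCC(T;c,\pi)$ for every arborescence $T$, contradicting
Theorem~\ref{mainthm}.
\end{proof}

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
\bibitem{BFJ95} J.~Bang-Jensen, A.~Frank, and B.~Jackson. Preserving and increasing local
edge-connectivity in mixed graphs. {\em SIAM J. Discrete Math.}, 8:155--178, 1995.

\bibitem{BE85} R.~Bar-Yehuda and S.~Even. A local-ratio theorem for approximating the
weighted vertex cover problem. {\em Ann. Discrete Math.}, 25:27--46, 1985.

\bibitem{BKN24} J.~Blauth, N.~Klein, and M.~N\"agele. A better-than-1.6-approximation for
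prize-collecting TSP. In {\em IPCO}, 2024. arXiv:2308.06254.

\bibitem{BN23} J.~Blauth and M.~N\"agele. An improved approximation guarantee for
prize-collecting TSP. In {\em STOC}, 2023. arXiv:2212.03776.

\bibitem{CGRT03} K.~Chaudhuri, B.~Godfrey, S.~Rao, and K.~Talwar. Paths, trees, and minimum
latency tours. In {\em FOCS}, 2003.

\bibitem{DFPS21} S.~Dezfuli, Z.~Friggstad, I.~Post, and C.~Swamy. Combinatorial algorithms
for rooted prize-collecting walks and applications to orienteering and minimum-latency
problems. arXiv:2111.07414, 2021.

\bibitem{Edmonds67} J.~Edmonds. Optimum branchings. {\em J. Res. Nat. Bur. Standards},
71B:233--240, 1967.

\bibitem{EK72} J.~Edmonds and R.~M. Karp. Theoretical improvements in algorithmic efficiency
for network flow problems. {\em J. ACM}, 19:248--264, 1972.

\bibitem{Frank89} A.~Frank. On connectivity properties of Eulerian digraphs. {\em Ann.
Discrete Math.}, 41:179--194, 1989.

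\bibitem{FT87} M.~L. Fredman and R.~E. Tarjan. Fibonacci heaps and their uses in improved
network optimization algorithms. {\em J. ACM}, 34:596--615, 1987.

\bibitem{FS17} Z.~Friggstad and C.~Swamy. Compact, provably-good LPs for orienteering and
regret-bounded vehicle routing. In {\em IPCO}, 2017. arXiv:1708.01335.

\bibitem{Fulkerson74} D.~R. Fulkerson. Packing rooted directed cuts in a weighted directed
graph. {\em Math. Programming}, 6:1--13, 1974.

\bibitem{GW95} M.~X. Goemans and D.~P. Williamson. A general approximation technique for
constrained forest problems. {\em SIAM J. Comput.}, 24:296--317, 1995.

\bibitem{Jackson88} B.~Jackson. Some remarks on arc-connectivity, vertex splitting, and
orientation in graphs and digraphs. {\em J. Graph Theory}, 12:429--436, 1988.

\bibitem{Johnson77} D.~B. Johnson. Efficient algorithms for shortest paths in sparse
networks. {\em J. ACM}, 24:1--13, 1977.

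\bibitem{PS15} I.~Post and C.~Swamy. Linear-programming based approximation algorithms for
multi-vehicle minimum latency problems. In {\em SODA}, 2015. arXiv:1411.4573.
\end{thebibliography}

\end{document}
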